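\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mor}{\mathsf{m}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title[The Morse index formula for the planar H\'enon problem]{A short proof of the Morse index formula for radial solutions of the H\'enon problem in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the formula of Amadori, De Marchis and Ianni for the Morse index of the radial solutions of
\[
-\Delta u=|x|^{\alpha}|u|^{p-1}u\ \text{ in } B,\qquad u=0\ \text{ on }\partial B,
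\]
where $B$ is the unit disk, $\alpha\ge0$ and $p$ is large. For $\alpha=0$ and $m$ nodal zones the index is $4m^2-m-2$. The proof uses no earlier asymptotic result on the solutions and no limits of eigenfunctions. A supplement determines the index at the exceptional values of $\alpha$, for which the original theorem gives only bounds.
\end{abstract}

\maketitle

\section{Motivations and main results}

Let $B\subset\R^2$ be the unit disk, $\alpha\geq0$ and $p>1$. The problem
\begin{equation}\label{H}
\begin{cases}
-\Delta u=|x|^{\alpha}|u|^{p-1}u & \text{in } B,\\
u=0 & \text{on }\partial B
\end{cases}
\end{equation}
is named after H\'enon \cite{Hen} if $\alpha>0$, and after Lane and Emden if $\alpha=0$. For each $m\ge1$ it has, up to sign, one radial solution $u_p$ with $m$ nodal zones (see for instance \cite{IS}). The \emph{Morse index} $\mor(u_p)$ is the index of the quadratic form
\[
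\mathcal Q(\phi)=\int_B\big(|\nabla\phi|^2-p|x|^\alpha|u_p|^{p-1}\phi^2\big)\,dx,\qquad \phi\in H^1_0(B),
\]
that is, the largest dimension of a subspace on which $\mathcal Q$ is negative definite. Its value is used to detect symmetry breaking and nonradial bifurcation.

In balls of dimension at least three, and for almost critical $p$, the index was found in \cite{DIP3} for $\alpha=0$ and in \cite{AG3} for $\alpha>0$. In the disk the corresponding regime is $p\to+\infty$. For $m=2$ the limit profile of $u_p$ was described in \cite{GGP}, and the index was then computed in \cite{DIP2,AG2}. For general $m$, Ianni and Salda\~na \cite{IS} showed that $u_p$ is a tower of $m$ different Liouville bubbles, governed by the numbers
\begin{equation}\label{theta}
\theta_0=2,\qquad
\theta_i=2+\frac{2}{\mathcal L\Big[\frac{2}{2+\theta_{i-1}}\,e^{-\frac{2}{2+\theta_{i-1}}}\Big]}\quad(i\ge1),
\end{equation}
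where $\mathcal L$ is the inverse of $x\mapsto xe^x$ on $(0,\infty)$. Building on this, Amadori, De Marchis and Ianni obtained the following result. We write $[\,\cdot\,]$ for the floor and $\lceil\,\cdot\,\rceil$ for the ceiling.

\begin{theorem}[{\cite[Theorem 1.1]{ADI}}]\label{main}
Given $\alpha\ge0$ and $m\ge1$, set
\[
M=m+2\Big\lceil\frac\alpha2\Big\rceil+2\sum_{i=1}^{m-1}\Big[\frac{2+\alpha}{4}\theta_i\Big],\qquad
\rho=\#\Big\{1\le i\le m-1:\frac{2+\alpha}{4}\theta_i\in\mathbb N\Big\}.
\]
There is $\bar p=\bar p(m,\alpha)$ such that
\begin{equation}\label{formula}
M-2\rho\le\mor(u_p)\le M\qquad\text{for } p\ge\bar p.
\end{equation}
Thus $\mor(u_p)=M$ when $\rho=0$. If $\alpha=0$, then $\rho=0$ and $M=4m^2-m-2$.
\end{theorem}

The proof in \cite{ADI}, which is the only one we know of, starts from the bubble analysis of \cite{IS}, from pointwise estimates between the bubbles \cite{DIP2}, and from the theory of a singular eigenvalue problem \cite{GGN,AGs}. It then rescales each of $m$ eigenfunctions at each of $m$ scales, and an induction based on orthogonality decides which of the limits are nonzero.

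Our purpose is to prove Theorem \ref{main} directly from the differential equation. In the variable $t=\frac{2+\alpha}2\log|x|$ the question concerns an operator $-\frac{d^2}{dt^2}-f$ on a half-line, and there are two steps.

\begin{enumerate}
\item After the Emden--Fowler substitution, the solution moves like a particle between two walls, which become rigid as $p\to+\infty$. The free motion has an explicit first integral. Evaluating it at two consecutive turning points gives \eqref{theta}, and it follows that $f$ is uniformly close to a $\sech^2$ well on each nodal zone.
\item We cut the half-line at the zeros of the solution. On each piece, three explicit solutions for the $\sech^2$ well determine the sign of the quadratic form. Hence no interaction between different bubbles has to be estimated.
\end{enumerate}

Several ingredients come from elsewhere. The limits and the bounds on $\theta_i$ in Section \ref{sec:asym} are, in other variables, results of \cite{IS,GGP,DIP2}; we give a shorter derivation. Viewing a steep potential as a rigid wall is customary in the theory of vibro-impact oscillators, see for instance \cite{GM}. The separation of variables is that of \cite{GGN,AGs}, and K\"ubler and Weth \cite{KW} carry it to a half-line to study the limit $\alpha\to+\infty$. Lemma \ref{lem:exact} is known \cite{AGs}. A direct comparison of the potential with its limit is used for a first eigenvalue in \cite[Section 5]{DIP3}. Picone's identity, Neumann bracketing and the explicit solutions for the P\"oschl--Teller well $2\sech^2$ are classical. What we need from all these sources is proved below.

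The proof of Theorem \ref{main} ends in Section \ref{sec:proof}. In Section \ref{sec:further} we show that the same computations also close the gap in \eqref{formula}, which to our knowledge had remained open.

\begin{theorem}\label{resonant}
For every $\alpha\ge0$ and $m\ge1$, one has $\mor(u_p)=M-2\rho$ for all large $p$.
\end{theorem}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Asymptotic results for the radial solutions}\label{sec:asym}

From now on $\alpha$ and $m$ are fixed, $p>3$, and $C$ denotes positive constants independent of $p$. We set
\[
\gamma=\frac{2+\alpha}{2},\qquad \e=\frac2{p-1},\qquad \kappa_i=\frac{\theta_i}2,\qquad U_\kappa(s)=2\kappa^2\sech^2(\kappa s).
\]

\subsection{The constants}
Let $g_\pm(x)=\log(x\pm1)\pm\frac1{x\pm1}$. The function $g_-$ is an increasing homeomorphism of $(1,\infty)$ onto $\R$. By the definition of $\mathcal L$, and after taking logarithms, \eqref{theta} reads
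\begin{equation}\label{rec}
\kappa_0=1,\qquad g_-(\kappa_i)=g_+(\kappa_{i-1}).
\end{equation}

\begin{lemma}\label{lem:kappa}
For $i\ge1$ we have $\kappa_i-\kappa_{i-1}>4$ and $4i+1<\kappa_i<4i+2$.
\end{lemma}

\begin{proof}
With $x=\kappa_{i-1}+1$ and $X=\kappa_i-1$, \eqref{rec} says that $s:=\frac1x+\frac1X$ equals $\log\frac Xx$. Hence $(X-x)s=\frac Xx-\frac xX=2\sinh s$, and
\[
\kappa_i-\kappa_{i-1}=2+2\,\frac{\sinh s}{s}>4 .
\]
So $\kappa_i>4i+1$, and $s\le\frac1{4i-2}+\frac1{4i}<\frac1i$. Since $\frac{\sinh s}s\le1+\frac{s^2}5$ on $(0,1]$, summation gives $\kappa_i\le4i+1+\frac25\sum_{j\ge1}j^{-2}<4i+2$.
\end{proof}

\subsection{Emden--Fowler variables}
For $t=\gamma\log|x|\in(-\infty,0]$ put $v(t)=u_p(x)$. Then
\begin{equation}\label{v}
v''+\frac fp\,v=0,\qquad\text{where}\quad f(t)=p\,\gamma^{-2}e^{2t}|v(t)|^{p-1}.
\end{equation}
By uniqueness for the Cauchy problem, the zeros of $v$ are simple and $u_p(0)\ne0$. Moreover $v\to u_p(0)$ and $v'\to0$ as $t\to-\infty$. Let $I_0,\dots,I_{m-1}$ be the nodal intervals of $v$ from left to right, so that $I_0$ is unbounded. Define
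\[
w=c\,e^{\e t}v,\qquad z=\frac{w'}{\e},\qquad E=z^2+|w|^{p+1},
\]
where the constant $c=c(p,\alpha)>0$ is chosen so that $f=(2+\e)(1+\e)|w|^{p-1}$. As $p\e=2+\e$, equation \eqref{v} gives
\begin{equation}\label{wz}
w'=\e z,\qquad z'=\e(2z-w)-(1+\e)|w|^{p-1}w,\qquad E'=(4z-2w)\,w'.
\end{equation}
On each $I_i$ the quotient $y=z/w=1+v'/(\e v)$ satisfies
\begin{equation}\label{fy}
f'=2yf,\qquad y'=-\frac f{2+\e}-\e(y-1)^2 .
\end{equation}
Thus $y$ decreases strictly, from $1$ to $-\infty$ on $I_0$, and from $+\infty$ to $-\infty$ on the other $I_i$. In particular $z$ has exactly $m$ zeros, one point $t_i$ in each $I_i$. On $I_i$ the functions $|w|$ and $f$ increase strictly up to $t_i$ and decrease strictly afterwards. Put
\[
a_i=|w(t_i)|,\qquad k_i=a_i^{(p-1)/2},
\]
so that
\begin{equation}\label{peak}
a_i=k_i^{\,\e},\qquad \sqrt{E(t_i)}=a_ik_i,\qquad f(t_i)=(2+\e)(1+\e)k_i^2 .
\end{equation}

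\subsection{The limit of the potential}
The following picture motivates the next proof. In the time $\e t$, system \eqref{wz} is the equation $\ddot w-2\dot w+w+\frac{p+1}2|w|^{p-1}w=0$. For large $p$ the last term acts as a pair of walls at $w=\pm1$, which are hit with speed close to $k_i$. Between the walls the equation is nearly linear, and the linear equation conserves $\log(\dot w-w)-w/(\dot w-w)$. We shall use this quantity with $\sqrt E$ in place of $\dot w$.

\begin{proposition}\label{prop:k}
For $i=0,\dots,m-1$ we have $k_i\to\kappa_i$ as $p\to+\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the first turning point.}
On $(-\infty,t_0)$ we have $(E-w^2)'=4\e w^2y(y-1)<0$, and $E-w^2\to0$ at $-\infty$. Hence $k_0<1$.

For a lower bound let $\delta=\frac4{p+1}$, and consider the Pohozaev function $P=E-w^2+\delta w(w-z)$. By \eqref{wz},
\[
P'-2\e P=(2-\delta)\,\e\,(z-w)^2\ge0 .
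\]
As $t\to-\infty$, the functions $e^{-\e t}w$ and $e^{-\e t}z$ have the same finite limit, so $e^{-2\e t}P\to0$. Therefore $P(t_0)\ge0$, and we have shown that
\begin{equation}\label{k0}
1-\frac4{p+1}\le k_0^2<1 .
\end{equation}

\emph{Step 2: rough bounds.}
Let $i\ge1$. Changing the sign of $u_p$ if necessary, we may assume that $w$ increases from $-a_{i-1}$ to $a_i$ on $[t_{i-1},t_i]$. On this interval we take $w$ as the independent variable:
\begin{equation}\label{dE}
\frac{d}{dw}(E+w^2)=4z,\qquad 0\le z\le\sqrt E .
\end{equation}
So $\sqrt{E+w^2}$ increases, with slope at most $2$. Its value at $t_j$ is $(a_j^{p+1}+a_j^2)^{1/2}=a_j(k_j^2+1)^{1/2}$. It follows that $a_{i-1}<a_i$, and then that
\[
k_{i-1}<k_i\le(k_{i-1}^2+1)^{1/2}+4\le k_{i-1}+5 .
\]
With \eqref{k0} and \eqref{peak}, this gives $1-o(1)\le k_j\le5m$ and $a_j\to1$ for every $j$.

We claim that $D:=\sqrt E-w\ge\frac13$ on $[t_{i-1},t_i]$ for large $p$. By monotonicity $E+w^2\ge2-o(1)$, so $E\ge1-o(1)$, and the claim holds where $w\le\frac12$. For $|w|\le\frac12$ we also get $z^2=E-|w|^{p+1}\ge\frac74-o(1)\geq 1$. By \eqref{dE}, then, $E+w^2\ge6-o(1)$ where $w\ge\frac12$, and the claim holds there too.

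\emph{Step 3: the recursion.}
Let $G=\log D-w/D$. Since $\sqrt E\,\frac{dD}{dw}=D-2(\sqrt E-z)$, we have
\[
\frac{dG}{dw}=\frac{\sqrt E}{D^2}\,\frac{dD}{dw}-\frac1D=-\frac{2(\sqrt E-z)}{D^2}.
\]
Now $0\le\sqrt E-z\le|w|^{(p+1)/2}$, and
\[
\int_{-a_{i-1}}^{a_i}|w|^{(p+1)/2}\,dw=\frac{2}{p+3}\big(k_{i-1}a_{i-1}^2+k_ia_i^2\big)\le\frac Cp .
\]
By \eqref{peak}, $G$ equals $g_+(k_{i-1})+\e\log k_{i-1}$ at $t_{i-1}$ and $g_-(k_i)+\e\log k_i$ at $t_i$; note that $k_i>1$ because $D>0$. Hence, for large $p$,
\begin{equation}\label{almost}
0\le g_+(k_{i-1})-g_-(k_i)-\e\log\frac{k_i}{k_{i-1}}\le\frac Cp .
\end{equation}
If $k_{i-1}\to\kappa_{i-1}$, then \eqref{almost} and \eqref{rec} give $g_-(k_i)\to g_-(\kappa_i)$, that is, $k_i\to\kappa_i$. Since $k_0\to\kappa_0$ by \eqref{k0}, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:f}
For $i=0,\dots,m-1$, as $p\to+\infty$,
\[
\dist(t_i,\partial I_i)\ge\frac1{C\e}\qquad\text{and}\qquad \sup_{t\in I_i}\big|f(t)-U_{\kappa_i}(t-t_i)\big|\to0 .
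\]
\end{proposition}

\begin{proof}
By \eqref{wz}, $|(\sqrt{E+w^2})'|\le2|w'|$. So on $I_i$ we have $|z|\le a_i(k_i^2+1)^{1/2}+2a_i\le C$, that is, $|w'|\le C\e$. As $|w(t_i)|\to1$ and $w=0$ on $\partial I_i$, the first assertion follows.

For $\e=0$, the solution of \eqref{fy} with initial value $(2\kappa_i^2,0)$ is $\big(U_{\kappa_i}(s),-\kappa_i\tanh(\kappa_is)\big)$. By \eqref{peak} and Proposition \ref{prop:k}, $(f,y)(t_i)\to(2\kappa_i^2,0)$. Continuous dependence on data and parameters gives $f(t_i+\cdot)\to U_{\kappa_i}$ uniformly on every interval $[-R,R]$. On the rest of $I_i-t_i$ both functions are positive and, by monotonicity, bounded by their values at $\pm R$. Since $U_{\kappa_i}(\pm R)\to0$ as $R\to\infty$, the second assertion follows.
\end{proof}

\section{Reduction of the Morse index computation to the half-line}\label{sec:red}

\subsection{Separation of variables}
For $\lambda\ge0$ let $N_p(\lambda)$ be the index of the form
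\[
Q_\lambda(\psi)=\int_{-\infty}^0\big(\psi'^2+(\lambda^2-f)\psi^2\big)\,dt,\qquad\psi\in C_c^\infty(-\infty,0).
\]
It is nonincreasing in $\lambda$. Let $(Y_n)_{n\in\mathbb Z}$ be the real orthonormal trigonometric basis on the circle, with $-Y_n''=n^2Y_n$. A point has zero capacity in the plane, so the finite sums $\phi=\sum_n\psi_n(t)Y_n(x/|x|)$ with $\psi_n\in C_c^\infty(-\infty,0)$ are dense in $H_0^1(B)$. For such a sum, a change of variables gives $\mathcal Q(\phi)=\gamma\sum_nQ_{|n|/\gamma}(\psi_n)$. The index of a continuous form does not change on passing to a dense subspace, and it is additive over orthogonal direct sums. Therefore
\begin{equation}\label{sum}
\mor(u_p)=N_p(0)+2\sum_{n\ge1}N_p(n/\gamma).
\end{equation}

\subsection{Two bounds valid for every $p$}
A form which is nonnegative on a subspace of codimension $d$ has index at most $d$. We shall find such subspaces by means of Picone's inequality.

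\begin{lemma}\label{lem:picone}
Let $J=(a,b)$ with $-\infty\le a<b<\infty$, let $W$ be continuous on $\overline J$, and let $h\not\equiv0$ solve $h''=Wh$ on $\overline J$. If $\psi\in C_c^\infty(\R)$ vanishes at the zeros of $h$, then
\[
\int_J(\psi'^2+W\psi^2)\ge\frac{h'}{h}\,\psi^2\,\Big|_a^b,
\]
where $h'\psi^2/h$ is taken to be $0$ at $-\infty$ and at the zeros of $h$.
\end{lemma}

\begin{proof}
The zeros of $h$ are simple, so they are isolated and $h'\psi^2/h$ is continuous across them. Away from them, $\psi'^2+W\psi^2-(h'\psi^2/h)'=(\psi'-h'\psi/h)^2\ge0$.
\end{proof}

\begin{lemma}\label{lem:exact}
$N_p(0)\le m$ and $N_p(1)\le m-1$.
\end{lemma}

\begin{proof}
By \eqref{v}, $v'''+fv'=2v''$ and $v''+fv=(1-p)v''$. Hence $h_0=v'+\e v$ and $h_1=e^{-t}v'$ solve
\[
h_0''=-fh_0,\qquad h_1''=(1-f)h_1 .
\]
The zeros of $h_0$ are the $m$ points where $y=0$, and those of $h_1$ are the $m-1$ points where $y=1$. For $\lambda\in\{0,1\}$, Lemma \ref{lem:picone} gives $Q_\lambda(\psi)\ge0$ whenever $\psi\in C_c^\infty(-\infty,0)$ vanishes at the zeros of $h_\lambda$.
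\end{proof}

\section{Asymptotic behavior of $N_p(\lambda)$ as $p\to+\infty$}\label{sec:count}

We begin with a single well.

\begin{lemma}\label{lem:well}
Let $\kappa>0$ and $\ell\ge0$. For an interval $J$ and $\psi\in C_c^\infty(\R)$ put
\[
q_J(\psi)=\int_J\big(\psi'^2+(\ell^2-U_\kappa)\psi^2\big)\,ds .
\]
Let $J=(a,b)$ with $-\infty\le a<0<b<\infty$, and let $R=\dist(0,\partial J)$.
\begin{enumerate}
\item[(i)] If $\ell<\kappa$, then $q_\R(\eta)<0$ for some $\eta\in C_c^\infty(\R)$.
\item[(ii)] If $\psi(0)=0$, then $q_J(\psi)\ge0$.
\item[(iii)] If $\ell\ge\kappa\big(1+\sech^2(\kappa R)\big)$, then $q_J(\psi)\ge0$ for every $\psi$.
\end{enumerate}
\end{lemma}

We stress that $\psi$ need not vanish on $\partial J$.

\begin{proof}
(i) The function $h=\sech(\kappa s)$ solves $h''=(\kappa^2-U_\kappa)h$, so $q_\R(h)=(\ell^2-\kappa^2)\int_\R h^2<0$. Approximate $h$ in $H^1(\R)$.

(ii) The function $T=\kappa\tanh(\kappa s)$ satisfies $T'=U_\kappa/2$ and $T''=-U_\kappa T$. It vanishes only at $0$, and $T'/T$ has the sign of $s$. Apply Lemma \ref{lem:picone} with $h=T$.

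(iii) By the two identities for $T$, the even positive function
\[
h=\ell\cosh(\ell s)-T\sinh(\ell s)
\]
solves $h''=(\ell^2-U_\kappa)h$. For $s\ge R$ we have $T\le\kappa\tanh(\ell s)$, and so
\[
h'=(\ell^2-T')\sinh(\ell s)-\ell T\cosh(\ell s)\ge\big(\ell(\ell-\kappa)-\kappa^2\sech^2(\kappa s)\big)\sinh(\ell s)\ge0 .
\]
By symmetry $h'\le0$ for $s\le-R$. The boundary terms in Lemma \ref{lem:picone} are therefore nonnegative.
\end{proof}

In what follows $i$ ranges over $\{0,\dots,m-1\}$.

\begin{proposition}\label{prop:count}
For each fixed $\lambda>0$ and all large $p$,
\begin{equation}\label{count}
\#\{i:\kappa_i>\lambda\}\le N_p(\lambda)\le\#\{i:\kappa_i\ge\lambda\}.
\end{equation}
Moreover $N_p(0)=m$ and $N_p(1)=m-1$ for large $p$.
\end{proposition}

\begin{proof}
For each $i$ with $\kappa_i>\lambda$, take $\eta_i$ from Lemma \ref{lem:well}(i) with $\kappa=\kappa_i$ and $\ell=\lambda$. By Proposition \ref{prop:f}, for large $p$ the function $\eta_i(\cdot-t_i)$ is supported in $I_i$ and makes $Q_\lambda$ negative. These functions have disjoint supports, which proves the lower bound. The argument also applies to $\lambda=0$, and together with Lemma \ref{lem:exact} it gives the last assertion.

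For the upper bound, fix $\ell\in(0,\lambda)$ larger than all those $\kappa_i$ which are less than $\lambda$. By Proposition \ref{prop:f}, for large $p$ we have $\lambda^2-f\ge\ell^2-U_{\kappa_i}(\cdot-t_i)$ on each $I_i$. Suppose that $\psi\in C_c^\infty(-\infty,0)$ satisfies $\psi(t_i)=0$ whenever $\kappa_i\ge\lambda$. Then
\begin{equation}\label{zone}
\int_{I_i}\big(\psi'^2+(\lambda^2-f)\psi^2\big)\,dt\ge0
\end{equation}
for every $i$. Indeed, Lemma \ref{lem:well}(ii) applies if $\kappa_i\ge\lambda$. If $\kappa_i<\lambda$, then Lemma \ref{lem:well}(iii) applies for large $p$, because $\dist(t_i,\partial I_i)\to\infty$. Summing over $i$, we find that $Q_\lambda\ge0$ on a subspace of codimension $\#\{i:\kappa_i\ge\lambda\}$.
\end{proof}

\begin{remark}
The number $N_p(\lambda)$ counts the Dirichlet eigenvalues of $-\frac{d^2}{dt^2}-f$ on $(-\infty,0)$ that lie below $-\lambda^2$. So for large $p$ this operator has $m$ negative eigenvalues $\nu_1(p)<\dots<\nu_m(p)$, and $\nu_j(p)\to-(\theta_{m-j}/2)^2$. This recovers \cite[Theorem 1.2]{ADI} as well.
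\end{remark}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

Fix $\Lambda>\kappa_{m-1}$. For large $p$ we have $N_p(\Lambda)=0$, so the terms of \eqref{sum} with $n/\gamma\ge\Lambda$ vanish. We apply Proposition \ref{prop:count} to the finitely many remaining terms, using $N_p(1)=m-1$ if $n/\gamma=\kappa_0=1$. We obtain $\bar p(m,\alpha)$ such that, for $p\ge\bar p$, $N_p(0)=m$ and
\begin{equation}\label{modes}
0\le N_p(n/\gamma)-\#\{i:n<\gamma\kappa_i\}\le\#\{i\ge1:n=\gamma\kappa_i\}\qquad\text{for all }n\ge1 .
\end{equation}
The sum over $n$ of the right-hand side is $\rho$. The number of integers $n$ with $1\le n<\gamma\kappa_i$ is $\lceil\gamma\kappa_i\rceil-1$. For $i=0$ this is $\lceil\alpha/2\rceil$. For $i\ge1$ it is $[\gamma\kappa_i]$ if $\gamma\kappa_i\notin\mathbb N$, and $[\gamma\kappa_i]-1$ otherwise. As $\gamma\kappa_i=\frac{2+\alpha}4\theta_i$, we get
\begin{equation}\label{total}
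m+2\sum_{n\ge1}\#\{i:n<\gamma\kappa_i\}=M-2\rho .
\end{equation}
Now \eqref{formula} follows from \eqref{sum}, \eqref{modes} and \eqref{total}.

If $\alpha=0$, then $\gamma=1$, and Lemma \ref{lem:kappa} gives $\rho=0$ and
\[
M=m+2\sum_{i=1}^{m-1}(4i+1)=4m^2-m-2 .
\]
This completes the proof. \qed

\section{Further results: the exceptional values of $\alpha$}\label{sec:further}

To prove Theorem \ref{resonant} we must compute $N_p(\kappa_i)$ for $i\ge1$. The first inequality in \eqref{almost} shows that $k_i$ approaches $\kappa_i$ from below, with a definite margin.

\begin{lemma}\label{lem:margin}
Let $b_i=\liminf_{p\to+\infty}\e^{-1}\log(\kappa_i/k_i)$. Then $b_i>1$ for $1\le i\le m-1$.
\end{lemma}

\begin{proof}
By \eqref{k0}, $b_0\ge0$. By \eqref{rec} and \eqref{almost},
\[
g_-(\kappa_i)-g_-(k_i)\ge g_+(\kappa_{i-1})-g_+(k_{i-1})+\e\log\frac{k_i}{k_{i-1}} .
\]
Since $xg_\pm'(x)=x^2/(x\pm1)^2$, the mean value theorem in the variable $\log x$ and Proposition \ref{prop:k} give
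\begin{equation}\label{b}
\tau^2b_i\ge\sigma^2b_{i-1}+\log\frac{\kappa_i}{\kappa_{i-1}},\qquad\text{where}\quad
\sigma=\frac{\kappa_{i-1}}{\kappa_{i-1}+1},\quad\tau=\frac{\kappa_i}{\kappa_i-1}.
\end{equation}
As $\kappa_1>5$, we get $b_1\ge\frac{16}{25}\log5>1$.

For $i\ge2$, let $x<X$ be as in the proof of Lemma \ref{lem:kappa}. Then $\sigma=1-\frac1x$ and $\tau=1+\frac1X$, so $\tau-\sigma=\log\frac Xx$ and $\tau+\sigma<2$. Hence
\[
\log\frac{\kappa_i}{\kappa_{i-1}}=\log\frac Xx+\log\frac\tau\sigma\ge(\tau-\sigma)\Big(1+\frac2{\tau+\sigma}\Big)>2(\tau-\sigma)>\tau^2-\sigma^2 .
\]
By \eqref{b}, $b_{i-1}>1$ therefore implies $b_i>1$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $\mu=k_i\sqrt{1+\e}$. Then $f\le U_\mu(\cdot-t_i)+\e\mu^2$ on $I_i$.
\end{lemma}

\begin{proof}
By \eqref{fy}, the derivative of $y^2+f/(2+\e)$ is $-2\e y(y-1)^2$. So this function attains its minimum over $I_i$ at $t_i$, where it equals $\mu^2$. Write $f=(2+\e)\mu^2\sech^2\xi$, with $\xi$ continuous and increasing on $I_i$ and $\xi(t_i)=0$. For $t\ne t_i$ we have $y=-\xi'\tanh\xi$ and $y^2\ge\mu^2\tanh^2\xi$, hence $\xi'\ge\mu$. Thus $f\le(2+\e)\mu^2\sech^2\big(\mu(t-t_i)\big)$, which implies the claim.
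\end{proof}

\begin{proof}[Proof of Theorem \ref{resonant}]
Fix $1\le i\le m-1$ and $b\in(1,b_i)$. With $\mu$ as in Lemma \ref{lem:pointwise} and $p$ large, define $\ell>0$ by $\ell^2=\kappa_i^2-\e\mu^2$. Then $\kappa_i^2-f\ge\ell^2-U_\mu(\cdot-t_i)$ on $I_i$, and
\[
\frac{\ell^2}{\mu^2}\ge\frac{e^{2b\e}}{1+\e}-\e=1+2(b-1)\e+O(\e^2).
\]
By Proposition \ref{prop:f}, $R=\dist(t_i,\partial I_i)$ satisfies $\sech^2(\mu R)=o(\e)$. So Lemma \ref{lem:well}(iii) applies with $\kappa=\mu$ for large $p$.

It follows that, for $\lambda=\kappa_i$, inequality \eqref{zone} holds on $I_i$ without the condition $\psi(t_i)=0$. Treating the other nodal intervals as in Proposition \ref{prop:count}, we obtain $N_p(\kappa_i)=\#\{j:\kappa_j>\kappa_i\}$. The first inequality in \eqref{modes} is then an equality for every $n$, and \eqref{sum} and \eqref{total} give $\mor(u_p)=M-2\rho$.
\end{proof}

\end{document}
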